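# Smoothed complexity of Delaunay triangulations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Delaunay triangulation of $n$ points in $\mathbb R^d$ can have order $n^{\lceil d/2\rceil}$ simplices. We ask how much random noise reduces this to order $n$. If arbitrary points of the unit cube receive independent Gaussian noise of size $\sigma$, we show that the expected number of simplices is $O(n+n^{1/2}\sigma^{-d/2})$. For every $d\ge3$, its maximum over all inputs is linear exactly when $\sigma$ is at least of order $n^{-1/d}$. We also prove a linear bound for independent points with arbitrary bounded densities on the cube, and for many unbounded densities and supports. For identically distributed points we find the asymptotic constant.

## 1. Introduction and main results

Let $X_1,\dots,X_n$ be independent random points in $\mathbb R^d$ with densities, where $d\ge2$ is fixed and $n\ge d+1$. A simplex spanned by $d+1$ of them is a *Delaunay simplex* if its circumball contains none of the others. Almost surely these simplices triangulate the convex hull. Our subject is their number $N_n$, which is also the number of vertices of the Voronoi diagram.

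In the worst case $N_n$ has order $n^{\lceil d/2\rceil}$; see Klee [15]. Linear expected size is known for a number of homogeneous models. See Møller [18] (stationary Poisson process), Dwyer [7] (uniform distribution in a ball), Bernal [2] (three-dimensional cube), Bienkowski, Damerow, Meyer auf der Heide and Sohler [3] and Har-Peled and Harb [13] (cube in any dimension), and Golin and Na [11] (surface of a convex polytope in $\mathbb R^3$).

Erickson [8, 9] raised the problem of explaining why linear size is also observed for structured data, to which these models do not apply. He proved that a set in $\mathbb R^3$ of *spread* $\Delta$ (the ratio of the largest to the smallest interpoint distance) has $O(\Delta^3)$ Delaunay simplices. A variant of that bound [9] gives $O(n\log n)$ for bounded densities on the cube. His argument is confined to three dimensions.

A natural form of the problem comes from the smoothed analysis of Spielman and Teng [20]: an adversary chooses the points, and they are then perturbed at random. For convex hulls this was studied by Damerow and Sohler [5] and by Devillers, Glisse, Goaoc and Thomasse [6]. We treat Delaunay triangulations in all dimensions, both for Gaussian noise and when the adversary chooses the densities themselves.

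The difficulty is that the sample may have holes of all shapes and sizes. Delaunay simplices can cross these holes, so local arguments do not suffice. We use instead that the simplices have disjoint interiors, so that only a few of them can have large volume. For lattice points this observation is enough, as noted in [9]. For random points the work lies in controlling the simplices of small volume.

### 1.1. Notation

Throughout, $r:=d+1$. We write $|\cdot|$ for both Euclidean norm and volume, and $B(y,R)$ for a ball. The letters $C,c$ denote positive constants that may change from line to line. They depend only on $d$, and on the exponents $p$ and $\theta$ when these occur. The vectors $\xi,\xi_1,\xi_2,\dots$ are independent and standard normal in $\mathbb R^d$.

### 1.2. Main results

For $\sigma>0$, define the *smoothed complexity* $\mathcal N_d(n,\sigma)$ as the supremum of $\mathbb EN_n$ over all $p_1,\dots,p_n\in[0,1]^d$, where $X_i=p_i+\sigma\xi_i$. The next two theorems are proved in Sections 3 and 5.

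**Theorem 1.1.** *For $d\ge2$ and all $\sigma>0$,*
$$
\mathcal N_d(n,\sigma)\le C\bigl(n+n^{1/2}\sigma^{-d/2}\bigr).
$$

For $d\ge3$, put
$$
\theta_d:=\max\Bigl\{\frac{a(k-1)}{2d-a}:\ a,k\in\mathbb Z,\ a\ge1,\ k\ge2,\ k(a+1)\le d+1\Bigr\}.
$$

**Theorem 1.2.** *Let $d\ge3$, $0<\theta<\theta_d$ and $1\le\varphi\le n$.*

(i) *If $n\sigma^d\le1/\varphi$, then $\mathcal N_d(n,\sigma)\ge cn\varphi^\theta$.*

(ii) *There are independent points in $[0,1]^d$ whose average density is at most $\varphi$ and for which $\mathbb EN_n\ge cn\varphi^\theta$.*

**Remark 1.3.** Together, these theorems determine the threshold for linear size. For $d\ge3$ and any sequence $\sigma_n$,
$$
\mathcal N_d(n,\sigma_n)=O(n)\iff\liminf_{n\to\infty}n^{1/d}\sigma_n>0.
$$
Below the threshold, let $\varphi=1/(n\sigma^d)\in[1,n]$. Then $\mathcal N_d(n,\sigma)$ lies between $cn\varphi^\theta$ and $Cn\varphi^{1/2}$. The choice $a+1=k=\lfloor\sqrt{d+1}\rfloor$ shows that $\theta_d\ge\frac12-2d^{-1/2}$. Hence $1/2$ is the smallest exponent that is valid in all dimensions.

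We next drop all smoothness assumptions. It is convenient also to give each point an arbitrary real *height* $Y_i$, which may depend on $X_i$. Let $N_n^*$ count the sets of $r$ points $(X_i,Y_i)$ that span a hyperplane with all the other points strictly above it. For generic heights this is the size of the corresponding regular (or weighted Delaunay) triangulation. If $Y_i=|X_i|^2$, then $N_n^*=N_n$.

For a probability density $f$ on $\mathbb R^d$ and $p>1$, let
$$
\Phi_p(f):=\Bigl(\int f(x)^p\,(1+|x|^2)^{(d+1)(p-1)/2}\,dx\Bigr)^{1/(p-1)}.
$$

**Theorem 1.4.** *Let $p>d\ge2$. Let the pairs $(X_i,Y_i)\in\mathbb R^d\times\mathbb R$ be independent, let $X_i$ have density $f_i$, and put $f:=n^{-1}\sum_if_i$. Then*
$$
\mathbb EN_n^*\le Cn\,\Phi_p(f)^{1-1/d}.
$$
*In particular, if $f\le\varphi$ and $f$ vanishes outside $[0,1]^d$, then $\mathbb EN_n\le Cn\varphi^{1-1/d}$.*

Let $B[x_0,\dots,x_d]$ denote the circumball of $r$ points, and put
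$$
\gamma_d:=\frac1{r!}\int_{(\mathbb R^d)^d}e^{-|B[0,u_1,\dots,u_d]|}\,du_1\cdots du_d .
$$
This is the mean number of Delaunay simplices per point of a stationary Poisson process. For instance, $\gamma_2=2$ and $\gamma_3=24\pi^2/35$; see [18].

**Theorem 1.5.** *Let $X_1,X_2,\dots$ be i.i.d. with a density $f$ such that $\Phi_p(f)<\infty$ for some $p>d$. Then $\mathbb EN_n/n\to\gamma_d$.*

Theorems 1.4 and 1.5 are proved in Sections 4 and 5. Section 2 contains examples, and Section 6 lists what remains open.

## 2. Examples

**Example 2.1.** Take $n$ points of spread $\Delta$, so that $n\le C\Delta^d$. Add Gaussian noise whose size is a fixed multiple of the smallest interpoint distance. Theorem 1.1 gives $\mathbb EN_n=O(n^{1/2}\Delta^{d/2})$. This is at most $O(\Delta^d)$, the bound that Erickson [9] conjectured for unperturbed points.

**Example 2.2.** Theorem 1.5 applies to every compactly supported density in $L^p$ with $p>d$. In particular, $\mathbb EN_n\sim\gamma_dn$ for uniform points in any bounded measurable set of positive volume. The set need not have an interior point.

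**Example 2.3.** A log-concave density with mean $0$ and identity covariance satisfies $f(x)\le Ce^{-c|x|}$; see [14]. An invertible affine map of the $X_i$, with the heights kept fixed, does not change $N_n^*$. Hence $\mathbb EN_n\le Cn$ for i.i.d. samples from all log-concave densities, with $C$ depending only on $d$. Theorem 1.5 applies to each of these densities, and also to the multivariate Cauchy density.

**Example 2.4.** Consider $n\ge d+2$ i.i.d. points in $\mathbb R^{d+1}$ that are almost surely in general position. Suppose that their projection onto some hyperplane has a log-concave density. Applying Theorem 1.4 with heights $Y_i$ and $-Y_i$ shows that their convex hull has at most $Cn$ facets in expectation. Nothing more is assumed about the remaining coordinate.

## 3. Proof of Theorem 1.1

We first pass to a Poisson process. Let $\mu_i$ be the law of $X_i$ and let $\Lambda=\sum_i\mu_i$. For a set $I$ of $r$ indices and any ball $B$, we have $\prod_{j\notin I}(1-\mu_j(B))\le e^{r-\Lambda(B)}$. Summing over $I$ gives
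$$
\mathbb EN_n\le\frac{e^r}{r!}\int e^{-\Lambda(B[x_0,\dots,x_d])}\,\Lambda(dx_0)\cdots\Lambda(dx_d).\tag{3.1}
$$
By the Mecke formula, the right side is $e^r$ times the expected number of Delaunay simplices of a Poisson process $\Pi$ with intensity measure $\Lambda$.

After scaling by $1/\sigma$, we may assume that $X_i=p_i+\xi_i$ with
$$
p_i\in[0,L]^d,\qquad L:=\max(\sigma^{-1},n^{1/d}).
$$
Then $\Lambda$ has density $\lambda(x)=\sum_ig(x-p_i)$, where $g$ is the standard normal density. We must show that $\Pi$ has at most $C(nL^d)^{1/2}$ Delaunay simplices in expectation.

Below, $S$ ranges over these simplices and $R_S$ is the circumradius of $S$. Put
$$
\Sigma_\pm(R):=\mathbb E\sum_{S:\,R\le R_S<2R}|S|^{\pm1}.
$$
The theorem follows from three estimates, which we prove afterwards.

**Lemma 3.1.** $\mathbb E\#\{S:R_S<1\}\le Cn$.

**Lemma 3.2.** *For $R\ge1$,* $\ \Sigma_+(R)\le C\min(nR^d,\ L^d,\ L^{d+1}/R)$.

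**Lemma 3.3.** *For $R\ge1$,* $\ \Sigma_-(R)\le C\min\bigl(n,\ n^{1/2}(1+L/R)^{d/2}\bigr)$.

*Proof of Theorem 1.1.* Let $R_0:=Ln^{-1/d}\ge1$. The Cauchy–Schwarz inequality and Lemmas 3.2 and 3.3 give
$$
\mathbb E\#\{S:R\le R_S<2R\}\le\sqrt{\Sigma_+(R)\Sigma_-(R)}\le C(nL^d)^{1/2}\times
\begin{cases}
(R/R_0)^{d/2},&1\le R\le R_0,\\
(R_0/R)^{d/4},&R_0<R\le L,\\
(L/R)^{1/2},&R>L.
\end{cases}
$$
The sum over $R=1,2,4,\dots$ is at most $C(nL^d)^{1/2}$. Lemma 3.1 covers the remaining simplices, since $n\le L^d$. ∎

*Proof of Lemma 3.2.* The simplices have disjoint interiors, and each of those counted lies in $B(x,4R)$ for some $x\in\Pi$. This gives the first bound.

Let $Z:=\max_{x\in\Pi}|x|$, with $Z=0$ if $\Pi$ is empty. Then
$$
\mathbb EZ^{d+1}\le CL^{d+1}+C\,\mathbb E\sum_{x\in\Pi}\operatorname{dist}(x,[0,L]^d)^{d+1}\le C(L^{d+1}+n)\le CL^{d+1}.
$$
All simplices lie in $B(0,Z)$, which gives the second bound.

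For the third, it is enough to show that the simplices with $R_S\ge R$ have total volume at most $CZ^{d+1}/R$. This is clear if $R<4Z$. Otherwise, let $x$ lie in such a simplex, with circumcentre $y$. Then $R/2\le R_S-2Z\le|x-y|\le R_S$. Every $x'\in\Pi$ satisfies $|x'-y|\ge|x-y|$, so
$$
2(x'-x)\cdot(y-x)\le|x'-x|^2\le4Z^2 .
$$
Thus $x$ is within $4Z^2/R$ of the boundary of the convex hull of $\Pi$. The set of such points has volume at most $4Z^2/R$ times the surface area of the hull, and this area is at most $CZ^{d-1}$. ∎

For the other two lemmas we use the spherical Blaschke–Petkantschin formula [19, Theorem 7.3.1], the change of variables that also underlies Dwyer's computation [7]. If $x_i=y+tu_i$ with $u_i$ unit vectors, and $du_i$ denotes surface measure, then
$$
dx_0\cdots dx_d=d!\,t^{d^2-1}\,|\operatorname{conv}(u_0,\dots,u_d)|\,dy\,dt\,du_0\cdots du_d .
$$
Let $V=V(y,t):=\Lambda(B(y,t))$ and $V':=\partial V/\partial t=t^{d-1}\int\lambda(y+tu)\,du$. The weight $1/|S|$ cancels the volume in the Jacobian. Hence the Mecke formula gives, for measurable $h\ge0$,
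$$
\mathbb E\sum_S\frac{h(R_S)}{|S|}=\frac1r\int_{\mathbb R^d}\int_0^\infty h(t)\,t^{-d}\,(V')^{d+1}e^{-V}\,dt\,dy.\tag{3.2}
$$

*Proof of Lemma 3.1.* Put $W(y):=\lambda(y)^{-1}\sum_ig(y-p_i)e^{|y-p_i|}$. Since $g(x+u)=g(x)e^{-x\cdot u-|u|^2/2}$, for $|u|\le1$ we have
$$
\lambda(y+u)\le\lambda(y)W(y),\qquad\lambda(y+u)+\lambda(y-u)\ge2e^{-1/2}\lambda(y).
$$
Hence $V'\le C\lambda(y)W(y)t^{d-1}$ and $V\ge c\lambda(y)t^d$ for $t\le1$. As $|S|\le CR_S^d$, formula (3.2) with $h(t)=t^d\mathbf 1\{t<1\}$ bounds the expected count by
$$
C\int(\lambda W)^{d+1}\int_0^\infty t^{d^2-1}e^{-c\lambda t^d}\,dt\,dy=C\int\lambda W^{d+1}\,dy .
$$
By Jensen's inequality, the last integral is at most $n\,\mathbb Ee^{(d+1)|\xi|}$. ∎

*Proof of Lemma 3.3.* Put
$$
U=U(y):=\sum_i\mathbb E\bigl(e^{2|\xi|}\mathbf 1\{p_i+\xi\in B(y,2R)\}\bigr),\qquad\tau:=\log(1+U).
$$
Let $R\le t\le2R$, so that $t\ge1$ and $V\le U$. Apply the divergence theorem to the field $\lambda(x)(x-y)/t$ on $B(y,t)$. Using $|\xi|\le\tau+e^{2|\xi|-\tau}$, we obtain
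$$
V'\le dV+\sum_i\mathbb E\bigl(|\xi|\mathbf 1\{p_i+\xi\in B(y,t)\}\bigr)\le(d+\tau)V+e^{-\tau}U\le(d+\tau)(1+V).
$$
Use this for $d$ of the factors $V'$ and substitute $v=V(y,t)$. This gives
$$
\int_R^{2R}(V')^{d+1}e^{-V}\,dt\le(d+\tau)^d\int_0^U(1+v)^de^{-v}\,dv\le C\min(U,U^{1/2}).
$$
By (3.2), therefore, $\Sigma_-(R)\le CR^{-d}\int\min(U,U^{1/2})\,dy$.

If $p_i+\xi\in B(y,2R)$, then $|y|\le C(L+R)(1+|\xi|)$. Consequently
$$
\int U(y)\Bigl(1+\frac{|y|}{L+R}\Bigr)^{d+1}dy\le CnR^d .
$$
Thus $\int U\le CnR^d$. By Cauchy–Schwarz, also $\int U^{1/2}\le C\bigl(nR^d(L+R)^d\bigr)^{1/2}$. The two bounds follow. ∎

## 4. Proof of Theorem 1.4

For a rough density we have no control of $V'$, so a different argument is needed. We compare the process with one of half the intensity, and show that simplices of very small measure contribute only a small multiple of its complexity.

We work on the unit sphere $\mathbb S\subset\mathbb R^r$, with uniform probability measure $\omega$. For $\ell\in\mathbb R^r$, put
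$$
H(\ell):=\{(z,t)\in\mathbb S\times\mathbb R:\ t\le\ell\cdot z\}.
$$
Let $\mathbf x=((z_i,t_i))_{i=1}^r$, where the $z_i$ are linearly independent. Let $\ell_{\mathbf x}$ solve the equations $\ell\cdot z_i=t_i$. We call $\mathbf x$ a *cell* of a finite configuration containing it if no other point of the configuration lies in $H(\ell_{\mathbf x})$.

Write $[z_1,\dots,z_r]$ for the spherical simplex of unit vectors that are nonnegative combinations of the $z_i$. Distinct cells $\mathbf x,\mathbf x'$ have spherical simplices with disjoint interiors. Indeed, an interior point $v$ of the first satisfies $\ell_{\mathbf x'}\cdot v<\ell_{\mathbf x}\cdot v$, and an interior point of the second satisfies the reverse inequality.

Let $\Lambda$ be a finite measure on $\mathbb S\times\mathbb R$ with absolutely continuous first marginal. A Poisson process with intensity $\Lambda$ has expected number of cells
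$$
F(\Lambda):=\frac1{r!}\int e^{-\Lambda(H(\ell_{\mathbf x}))}\,\Lambda^r(d\mathbf x).\tag{4.1}
$$

**Theorem 4.1.** *Let $p>d\ge2$. Suppose that $\Lambda$ has total mass $n>0$, not necessarily an integer, and first marginal $n\rho\,\omega$. Put $\Phi:=(\int\rho^p\,d\omega)^{1/(p-1)}\ge1$. Then $F(\Lambda)\le Cn\Phi^{1-1/d}$.*

This implies Theorem 1.4. Map $(X,Y)$ to
$$
z=\frac{(X,1)}{(1+|X|^2)^{1/2}},\qquad t=\frac{Y}{(1+|X|^2)^{1/2}}.
$$
Then $N_n^*$ is the number of cells. The argument for (3.1) gives $\mathbb EN_n^*\le e^rF(\Lambda)$, where $\Lambda$ is the sum of the laws of the mapped points. On the upper hemisphere, $\omega$ corresponds to a constant times $(1+|x|^2)^{-(d+1)/2}dx$. Hence $\Phi$ is a constant multiple of $\Phi_p(f)$.

Assume $\Phi<\infty$, and define a measure of total mass $3$ by
$$
w:=(1+\rho+\Phi^{1-p}\rho^p)\,\omega .
$$
For $\varepsilon>0$, put $\eta:=\varepsilon/(n\Phi^{1-1/d})$. Let $T$ be the set of linearly independent tuples $(z_1,\dots,z_r)$ with $w([z_1,\dots,z_r])\le\eta$. We call these tuples *thin*. The main estimate, proved below, is the following.

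**Lemma 4.2.** *For every measure $\mu\le n\rho\,\omega$,*
$$
\mu^r(T)\le C\varepsilon^{2^{-r}}(1+\mu(\mathbb S))^r .
$$

We combine it with a covering argument in the style of Clarkson and Shor [4] and of Matoušek's shallow cuttings [17].

*Proof of Theorem 4.1.* We may assume that $\Lambda$ is absolutely continuous on $\mathbb S\times\mathbb R$ and that $\rho\ge\frac12$. To see this, add independent noise, uniform on $[-1/k,1/k]$, to the heights. Also add an independent Poisson process with intensity $n\omega\otimes\mathrm{Unif}[k,k+1]$. This doubles $n$ and replaces $\rho$ by $(1+\rho)/2$, which does not increase $\Phi$. Every original cell remains a cell for all large $k$, so Fatou's lemma justifies the reduction.

Split (4.1) as $F(\Lambda)=F_0+F_1$, where $F_1$ is the integral over thin tuples. The spherical simplices of the cells have disjoint interiors, so
$$
F_0\le3/\eta=3\varepsilon^{-1}n\Phi^{1-1/d}.\tag{4.2}
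$$

To estimate $F_1$, let $\Pi$ be a Poisson process with intensity $\Lambda$, and put
$$
Q:=\{\ell\in\mathbb R^r:\ \ell\cdot z\le t\text{ for all }(z,t)\in\Pi\}.
$$
Since $\mathbb P(\ell\in Q)=e^{-\Lambda(H(\ell))}$,
$$
r!\,F_1=\mathbb E\,\Lambda^r\{\mathbf x\text{ thin}:\ \ell_{\mathbf x}\in Q\}.\tag{4.3}
$$
If every open orthant contains the first coordinate $z$ of some point of $\Pi$, then $Q$ is bounded. This fails with probability at most $Ce^{-cn}$, and that event contributes at most $Cn^re^{-cn}\le Cn$ to (4.3). Otherwise, almost surely, $Q$ is either empty or a simple $r$-polytope whose vertices are the vectors $\ell_{\mathbf y}$ for the cells $\mathbf y$ of $\Pi$.

Put $m(v):=\Lambda(H(v))$. For each face $G$ of $Q$, choose a vertex $v(G)$ of $G$ that minimizes $m$. If $\dim G\ge1$, every point of $G$ lies on a segment from $v(G)$ to a facet of $G$. By induction, $Q$ is covered by the sets
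$$
\operatorname{conv}\bigl(v(G_0),\dots,v(G_r)\bigr),\qquad G_0\subset\dots\subset G_r=Q,\quad\dim G_j=j .
$$
Since $Q$ is simple, each vertex is the first member $G_0$ of exactly $r!$ such chains.

Suppose that $\ell_{\mathbf x}$ lies in one of these sets. Then $t_i=\ell_{\mathbf x}\cdot z_i\le\max_jv(G_j)\cdot z_i$ for each $i$. So all $r$ points of $\mathbf x$ belong to
$$
D:=\bigcup_{j=0}^rH(v(G_j)),\qquad\text{and}\qquad\Lambda(D)\le(r+1)\,m(v(G_0)).
$$
Apply Lemma 4.2 to the first marginal of $\Lambda|_D$ and sum over the chains. The Mecke formula and the bound $(1+m)^re^{-m}\le Ce^{-m/2}$ give
$$
F_1\le Cn+C\varepsilon^{2^{-r}}\,\mathbb E\sum_{\text{cells }\mathbf y}(1+m(\ell_{\mathbf y}))^r\le Cn+C\varepsilon^{2^{-r}}F(\Lambda/2).
$$
Fix $\varepsilon=\varepsilon(d,p)$ so small that the last coefficient is at most $1$. Together with (4.2), this yields
$$
F(\Lambda)\le Cn\Phi^{1-1/d}+F(\Lambda/2).
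$$
The measure $\Lambda/2$ has the same $\rho$ and half the mass. Since $F(2^{-j}\Lambda)\le(2^{-j}n)^r\to0$, iteration completes the proof. ∎

It remains to prove Lemma 4.2. Related estimates for small determinants are due to Gressman [12]. Here we need a version for the measure $w$, and we derive it from three elementary lemmas.

The first rests on the fact that principal minors control products along cycles; compare Lin and Sturmfels [16]. Its proof uses the diagonal scaling of Fiedler and Pták [10].

**Lemma 4.3.** *There is a constant $A=A(r)\ge1$ with the following property. Take $r$ pairs of vectors in $\mathbb R^r$ such that every transversal (a choice of one vector from each pair) is a basis. Then for some transversal, one of the $r$ unchosen vectors has all its coordinates in that basis bounded by $A$ in absolute value.*

*Proof.* Choose a transversal with largest absolute determinant. Let row $i$ of the matrix $M$ hold the coordinates of the unchosen vector of pair $i$. Exchanging the vectors in a set of pairs multiplies the determinant by the corresponding principal minor of $M$. Hence all principal minors have absolute value at most $1$.

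Let $\kappa(M)$ be the maximum of $|M_{i_1i_2}\cdots M_{i_ki_1}|^{1/k}$ over cycles of distinct indices, including $k=1$. If every row has an entry of absolute value greater than $A$, then following such entries produces a cycle, so $\kappa(M)>A$. It therefore suffices to bound $\kappa(M)$ in terms of $r$.

Suppose instead that $\kappa=\kappa(M)\to\infty$ along a sequence of such matrices. Let $b_i$ be the largest product of entries $|M_{jk}|/\kappa$ along a walk starting at $i$, where the empty walk has product $1$. Removing a cycle never decreases such a product, so $1\le b_i<\infty$.

The matrix $M'_{ij}:=M_{ij}b_j/(\kappa b_i)$ has entries of absolute value at most $1$ and a cycle whose product has absolute value $1$. Its principal minors tend to $0$. A subsequential limit thus has a cycle with nonzero product, while all its principal minors vanish.

Take a shortest cycle with nonzero product in this limit. Its principal submatrix has no further nonzero entry, since any such entry would create a shorter cycle. That minor is therefore nonzero, a contradiction. ∎

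**Lemma 4.4.** *Let $E$ be a measurable subset of an axis-parallel cube of side $L$ in $\mathbb R^d$, and let $b>0$. If $|E\cap(v+[0,\infty)^d)|\le b$ for every $v\in E$, then $|E|\le Cb^{1/d}L^{d-1}$.*

*Proof.* We may assume that $b\le L^d$. Divide the cube into $k^d$ equal cubes, where $k=\lceil Lb^{-1/d}\rceil$. These form at most $dk^{d-1}$ chains in the direction $(1,\dots,1)$.

In a chain that meets $E$, take $v\in E$ in the first cube that does so. That cube has volume at most $b$, and all later cubes lie in $v+[0,\infty)^d$. Each chain thus contributes at most $2b$, so $|E|\le2dbk^{d-1}$. ∎

**Lemma 4.5.** *Let $z_1,\dots,z_r\in\mathbb S$ be a basis with absolute determinant $\delta$. Let $E\subset\mathbb S$ be a measurable set of vectors whose coordinates in this basis are bounded by $A$ in absolute value. If $\beta>0$ and $\omega(E\cap[u,z_2,\dots,z_r])\le\beta$ for every $u\in E$, then*
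$$
\omega(E)\le C\beta^{1/d}\delta^{1-1/d}.
$$

*Proof.* Write $u=\sum_iu_iz_i$. It suffices to treat the part of $E$ where $u_1>0$. The part where $u_1<0$ is handled by replacing $z_1$ with $-z_1$, and the rest is a null set.

Use the coordinates $v=(u_2,\dots,u_r)/u_1\in\mathbb R^d$. By central projection, $d\omega=c\,\delta u_1^r\,dv$. If $v'\ge v$ coordinatewise, then the corresponding vector $u'$ lies in $[u,z_2,\dots,z_r]$.

Consider the part of $E$ where $s/2<u_1\le s$. In the coordinates $v$, it satisfies Lemma 4.4 with $L=4A/s$ and $b=C\beta/(\delta s^r)$. Its $\omega$-measure is therefore at most
$$
C\delta s^r\Bigl(\frac{\beta}{\delta s^r}\Bigr)^{1/d}s^{1-d}=C\beta^{1/d}\delta^{1-1/d}s^{1-1/d}.
$$
Now sum over $s=A,A/2,A/4,\dots$. ∎

*Proof of Lemma 4.2.* Fix $(z_1,\dots,z_r)\in T$, with absolute determinant $\delta$. The simplex $\operatorname{conv}(0,z_1,\dots,z_r)$ lies in the sector of the unit ball over $[z_1,\dots,z_r]$. Hence $\delta\le C\omega([z_1,\dots,z_r])\le C\eta$.

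Let $E$ be the set of $u\in\mathbb S$ that have coordinates bounded by $A$ in this basis and satisfy $(u,z_2,\dots,z_r)\in T$. For $j\in\mathbb Z$, put
$$
E_j:=E\cap\{2^j\Phi\le\rho<2^{j+1}\Phi\}.
$$
On $E_j$, the density of $w$ is at least $\Phi\max(2^j,2^{jp})$. So Lemma 4.5 applies to $E_j$ with $\beta=\eta/(\Phi\max(2^j,2^{jp}))$. It follows that
$$
\mu(E)\le\sum_jn2^{j+1}\Phi\,\omega(E_j)\le Cn\eta\,\Phi^{1-1/d}\sum_j\min\bigl(2^{j(1-1/d)},2^{j(1-p/d)}\bigr)\le C\varepsilon.\tag{4.4}
$$
The series converges because $p>d\ge2$. By symmetry, (4.4) also holds when any other $z_i$ is the vector replaced.

Let $m:=\mu(\mathbb S)$, which we may assume positive. Draw $r$ pairs of vectors, with all $2r$ vectors independent and of law $\mu/m$. Applying the Cauchy–Schwarz inequality once in each of the $r$ coordinates gives the standard box inequality
$$
\mathbb P(\text{all }2^r\text{ transversals are thin})\ge\bigl(\mu^r(T)/m^r\bigr)^{2^r}.
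$$
On this event, Lemma 4.3 provides a thin transversal and an index whose unchosen vector lies in the corresponding set $E$. For each of the $r2^r$ choices, conditioning on the transversal and using (4.4) bounds the probability by $C\varepsilon/m$. Therefore
$$
\mu^r(T)\le m^r(C\varepsilon/m)^{2^{-r}}\le C\varepsilon^{2^{-r}}(1+m)^r.\qquad∎
$$

## 5. Proofs of Theorems 1.5 and 1.2

*Proof of Theorem 1.5.* Let $\mu$ be the common law. For $L\ge1$, let $G=G_L$ be the set of $x$ such that $1/L\le f(x)<\infty$ and
$$
\int_{B(x,s)}|f(y)-f(x)|\,dy\le2^{-d-1}f(x)\,|B(x,s)|\qquad\text{for all }s\le1/L.\tag{5.1}
$$
By the Lebesgue differentiation theorem, $\delta_L:=\mu(G_L^c)\to0$ as $L\to\infty$.

First consider the simplices with no vertex in $G$. Restrict the integral in (3.1) to vertices in $G^c$, and replace $\Lambda$ in the exponent by the smaller measure $n\mu|_{G^c}$. Theorem 4.1 then bounds their expected number by
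$$
Cn\delta_L\bigl(\Phi_p(f)\,\delta_L^{-p/(p-1)}\bigr)^{1-1/d}=Cn\,\Phi_p(f)^{1-1/d}\,\delta_L^{(p-d)/(d(p-1))}.\tag{5.2}
$$
(If $\delta_L=0$, there are almost surely no such simplices.)

The expected number of the other simplices is $n\int_GI_n\,d\mu$, where
$$
I_n(x):=\binom{n-1}{d}\int\frac{(1-\mu(B[x,x_1,\dots,x_d]))^{n-r}}{1+\#\{i:x_i\in G\}}\prod_{i=1}^df(x_i)\,dx_i .
$$
Fix $x\in G$, and put $s:=\max_i|x_i-x|$ and $s':=\min(s,1/L)$. The circumball has radius at least $s/2$. It therefore contains a ball of radius $s'/2$ with $x$ on its boundary, and that ball lies in $B(x,s')$. By (5.1), the circumball has $\mu$-measure at least $cf(x)(s')^d$.

Let $n\ge2r$. The region $s>1/L$ contributes at most $n^d\exp(-cnL^{-d-1})$ to $I_n(x)$. For each integer $k\ge0$, the region where $s\le1/L$ and $k\le nf(x)s^d<k+1$ contributes at most $C(k+1)^de^{-ck}$, again by (5.1). Thus $I_n$ is bounded on $G$, uniformly in $n$. Moreover, the contribution of $nf(x)s^d\ge k$ tends to $0$ if we let first $n\to\infty$ and then $k\to\infty$.

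In the remaining region, substitute $x_i=x+(nf(x))^{-1/d}u_i$, so that the $u_i$ range over a bounded set. Suppose that $x$ is a Lebesgue point of both $f$ and $\mathbf 1_G$. Then $f(x_i)/f(x)\to1$ locally in $L^1$ as a function of $u_i$, and the denominator tends to $r$ in measure. Also, for almost all $u_1,\dots,u_d$,
$$
n\mu(B[x,x_1,\dots,x_d])\to|B[0,u_1,\dots,u_d]| .
$$
Hence $I_n(x)\to\gamma_d$ for almost every $x\in G$. Bounded convergence gives $\int_GI_n\,d\mu\to\gamma_d(1-\delta_L)$. Combine this with (5.2) and let $L\to\infty$. ∎

For the lower bounds we need a configuration whose many Delaunay simplices survive perturbation. Placing points on mutually skew flats is a classical source of large triangulations; see Erickson [8] and Amenta, Attali and Devillers [1]. Packing small copies of one configuration also appears in [8]. The next lemma quantifies the permitted perturbation.

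**Lemma 5.1.** *Let $a\ge1$, $k\ge2$ and $k(a+1)\le d+1$. There are $\varepsilon>0$ and a cube $D$, depending only on $d$, with the following property. For every integer $K\ge1$ there is a set of $m$ points, where $K^a\le m\le CK^a$, such that:*

(i) *the balls of radius $\varepsilon K^{-2}$ around the points are disjoint and lie in $D$;*

(ii) *however the points are moved within these balls, they span at least $K^{ak}$ simplices whose closed circumballs lie in $D$ and contain none of the other points.*

*Proof.* Put $s=1/K$ and $J=d+1-ka\ge k$. Write points of $\mathbb R^d$ as $(u_1,\dots,u_k,v)$, with $u_j\in\mathbb R^a$ and $v\in\mathbb R^{J-1}$. Fix affinely independent $v_1,\dots,v_J\in\mathbb R^{J-1}$. For $j\le k$, let $A_j$ be the $a$-flat on which $v=v_j$ and $u_i=0$ for all $i\ne j$.

For every $j\le k$ and every $y\in\{4s,8s,\dots,4Ks\}^a$, place in $A_j$ the vertices of a regular $a$-simplex with centre $u_j=y$ and circumradius $s$. Add the points $(0,\dots,0,v_j)$ for $k<j\le J$. Property (i) holds if $\varepsilon$ is small and $D$ is large.

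Choose one grid point $y_j$ for each $j\le k$; there are $K^{ak}$ choices. The vertices of the $k$ chosen simplices, together with the added points, are $d+1$ points in all. They are zeros of
$$
q:=\sum_{j\le k}|u_j-y_j|^2+|v|^2+h(v).
$$
Here $h$ is the affine function for which $q=|u_j-y_j|^2-s^2$ on each $A_j$ and $q=0$ at the added points. The coefficients of $q$ are bounded by $C$.

An affine function bounded by $1$ at these $d+1$ vertices has gradient $O(1/s)$. The regular simplices give this in the directions $u_j$. The values at the points $(0,\dots,0,v_j)$ are then $O(1/s)$, which gives it in the directions $v$.

Now move each point by at most $\varepsilon s^2$. The linear map taking the values of an affine function at the old vertices to its values at the new ones differs from the identity by $O(\varepsilon s)$. Also, $q=O(\varepsilon s^2)$ at the new vertices. For small $\varepsilon$, the new vertices are therefore affinely independent, and there is an affine function $h'$ such that $q+h'$ vanishes at them. This function is $O(\varepsilon s^2)$ at the old vertices and has gradient $O(\varepsilon s)$. The new closed circumball is $\{q+h'\le0\}$, and it lies in a fixed cube.

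Any other point started in some $A_j$, with $t:=|u_j-y_j|\ge3s$. At its new position,
$$
q+h'\ge t^2-s^2-C\varepsilon s^2-C\varepsilon st>0
$$
if $\varepsilon$ is small. This proves (ii). ∎

*Proof of Theorem 1.2.* Every sample point is a vertex of some Delaunay simplex, so $N_n\ge n/r$ almost surely. We may thus assume that $\varphi$ exceeds a large constant. For smaller $\varphi$, use uniform points in (ii).

Choose $a,k$ attaining $\theta_d$, and apply Lemma 5.1 with $K:=\lfloor\varphi^{\theta/(a(k-1))}\rfloor$. Then
$$
K^{2d-a}\le\varphi^{\theta/\theta_d},\qquad m\le CK^a\le C\varphi^{1/3}\le\varphi\le n.
$$
Put $M:=\lfloor n/m\rfloor\ge n/(2m)$. Pack $M+1$ disjoint cubes of side $c(m/n)^{1/d}$ in $[0,1]^d$. Place a scaled copy of the configuration in each of $M$ of them, and place the leftover points at the centre of the last one. The permitted displacement $\delta$ satisfies
$$
n\delta^d\ge cK^{a-2d}\ge c\varphi^{-\theta/\theta_d}.\tag{5.3}
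$$

For (i), the assumption on $\sigma$ and (5.3) give $(\delta/\sigma)^d\ge c\varphi^{1-\theta/\theta_d}$. Since $m\le\varphi$ and $\varphi$ is large, $\mathbb P(\sigma|\xi|>\delta)\le1/(8m)$. The expected number of points moved by more than $\delta$ is therefore at most $M/4$.

Each such point spoils at most two copies: its own, and the one in whose cube it lands. On average at least $M/2$ copies are unspoiled. Hence
$$
\mathbb EN_n\ge\tfrac12MK^{ak}\ge cnK^{a(k-1)}\ge cn\varphi^\theta .
$$

For (ii), let each point of each copy be uniform in its ball of radius $\delta$, and let the leftover points be uniform in the last cube. No copy is spoiled. By (5.3), the average density is at most $C\varphi^{\theta/\theta_d}\le\varphi$. ∎

## 6. Further comments

### 6.1. The exact exponents

The threshold in Remark 1.3 is exact, but we have not determined the growth below it in a given dimension. For Gaussian noise, the best exponent of $\varphi=1/(n\sigma^d)$ lies between $\theta_d$ and $1/2$. For arbitrary densities bounded by $\varphi$, it lies between $\theta_d$ and $1-1/d$. We do not know whether the exponent $1/2$ is valid in the second model too.

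### 6.2. Integrability

The assumption $p>d$ makes the series in (4.4) converge. We leave open the least value of $p$ beyond which all compactly supported $L^p$ densities have linear expected complexity. In particular, does $L^2$ suffice in every dimension?

### 6.3. Other faces and running times

The total number of faces of the Delaunay triangulation, and hence of the Voronoi diagram, is at most $2^{d+1}N_n$. Our upper bounds therefore hold for this total as well.

The randomized incremental algorithm of [4] constructs a convex hull in expected time $O(n\sum_{k\le n}h_k/k^2)$, where $h_k$ is the expected number of facets for a random $k$-subset. Suppose that each $X_i$ has density at most $\varphi$ on the unit cube, and lift the points to the paraboloid. Theorem 1.4, with heights $\pm|X_i|^2$, gives $h_k\le Ck\varphi^{1-1/d}$. The Delaunay triangulation is thus computed in expected time $O(\varphi^{1-1/d}n\log n)$ in every fixed dimension.
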